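# Two unitaries obstruct the discretization of B(H)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heunen and Reyes proved that every AW\*-discretization of $B(H)$ is zero when $H$ is infinite-dimensional. Their proof uses the solution of the Kadison–Singer problem or, alternatively, a paving theorem of Tanbay. We give a half-page proof from the relation $vu=\lambda uv$. It uses no states, measures, conditional expectations or pavings. We also give self-contained proofs of their general orthogonality criterion and of its ring-theoretic and topological forms.

## 1. Statement and background

All algebras, subalgebras and homomorphisms are unital, and the zero algebra is allowed. We write $\delta_x$ for the indicator function of a point $x$, and $\mathbb T$ for the unit circle.

Following [HR], an *AW\*-discretization* of a C\*-algebra $A$ is a homomorphism $\phi\colon A\to M$ into an AW\*-algebra with the following property. For every commutative C\*-subalgebra $C\cong C(X)$ of $A$, the restriction $\phi|_C$ extends to a $*$-homomorphism
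$$\phi_C\colon \ell^\infty(X)\to M$$
that preserves suprema of projections. The only fact we need about AW\*-algebras is that they are C\*-algebras.

The main theorem of [HR] is the obstruction announced in its abstract. Its full form, [HR, Example 4.9], assumes neither functoriality nor separability.

**Theorem 1.** *Let $H$ be an infinite-dimensional Hilbert space. Let $A$ be $B(H)$ or, more generally, any C\*-algebra admitting a $*$-homomorphism $B(H)\to A$. Then every AW\*-discretization $\phi\colon A\to M$ has $M=0$.*

In particular, $F(A)=0$ for every functorial AW\*-discretization $F$. Indeed, applying $F$ to the inclusions $C\subseteq A$ shows that $A\to F(A)$ is a discretization.

### Previous proofs

The proof in [HR] has four stages.

1. In $B(L^2[0,1])$, the algebra $L^\infty[0,1]$ and the diagonal algebra of the Fourier basis are shown to be "relatively diffuse". This uses the Marcus–Spielman–Srivastava solution of the Kadison–Singer problem [MSS].
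2. Relative diffuseness is transported along $*$-homomorphisms.
3. An argument with states and Radon measures shows that two families of projections in $M$ are orthogonal.
4. Taking suprema gives $M=0$.

Remark 4.4 of [HR] replaces [MSS] by Tanbay's paving theorem for $l_1$-bounded operators [T], keeping the other stages. That is the simplest earlier proof I know. I have not been able to search the later literature.

### What is new

We replace stages 1–3 by one short computation and keep only stage 4. The proof uses the continuous functional calculus of a unitary and elementary facts about projections.

It also proves more. Call unitaries $u,v$ a *Weyl pair* if
$$vu=\lambda uv\quad\text{for some }\lambda\in\mathbb T\text{ that is not a root of unity.}$$
We show that the conclusion of Theorem 1 holds for **every C\*-algebra containing a Weyl pair**. Thus the irrational rotation algebras are explicit separable examples, whereas [HR, Example 4.3] builds a separable example from countably many pavings.

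The commutation relation goes back to Weyl, and its effect on eigenvectors is classical. Halvorson [Ha] uses that effect in a related way to study position and momentum eigenstates. The contribution here is to use it in place of the state-extension theory in [HR].

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are complements that recover the other forms of the obstruction in [HR].

## 2. Proof of Theorem 1

**Step 1: $A$ contains a Weyl pair.** Fix $\lambda\in\mathbb T$ that is not a root of unity. Index an orthonormal basis of $H$ by $\mathbb Z\times J$ for some set $J$, and define unitaries by
$$u e_{n,j}=e_{n+1,j},\qquad v e_{n,j}=\lambda^n e_{n,j}.$$
Then $vu=\lambda uv$. Their images in $A$, again written $u,v$, satisfy the same relation. We use nothing else about $A$.

**Step 2: two orthogonal families.** Let $C=C^*(u)\cong C(X)$ and $D=C^*(v)\cong C(Y)$, where $X,Y\subseteq\mathbb T$ are the spectra of $u,v$. In $M$, consider the unitaries $U=\phi(u)$ and $V=\phi(v)$, and the projections
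$$p_x=\phi_C(\delta_x),\qquad q_y=\phi_D(\delta_y).$$
Fix $x\in X$ and $y\in Y$, and abbreviate $p=p_x$ and $q=q_y$. Since $u\delta_x=x\delta_x$ and $v\delta_y=y\delta_y$, we have
$$pU=xp,\qquad Vq=yq,\qquad VU=\lambda UV.$$

The projections $r_n=U^nqU^{-n}$ therefore satisfy $Vr_n=\lambda^n y\,r_n$. They are pairwise orthogonal, because
$$r_mr_n=(Vr_m)^*(Vr_n)=\lambda^{n-m}r_mr_n$$
and $\lambda^{n-m}\ne1$ for $m\neq n$. They also all have the same compression by $p$:
$$pr_np=(pU^n)\,q\,(pU^n)^*=pqp.$$
Since $r_1+\dots+r_N$ is a projection, it follows that
$$N\|qp\|^2=\|N\,pqp\|=\|p(r_1+\dots+r_N)p\|\le 1$$
for every $N$. Hence $q_yp_x=0$ for all $x$ and $y$.

**Step 3: suprema.** The maps $\phi_C$ and $\phi_D$ preserve suprema of projections, so $\sup_x p_x=1=\sup_y q_y$. For fixed $x$, Step 2 gives $q_y\le 1-p_x$ for all $y$. Thus $1\le 1-p_x$, that is, $p_x=0$. Therefore $1=\sup_xp_x=0$, and $M=0$. ∎

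## 3. The general criterion

Commutative C\*-subalgebras $C\cong C(X)$ and $D\cong C(Y)$ of $A$ are *relatively diffuse* if every state of $A$ that is a point evaluation on $D$ is given on $C$ by a Radon measure with no point masses.

The next result is [HR, Theorem 4.7 and Corollary 4.8]. As in [HR], the proof tests against a state supported on $\phi_D(\delta_y)$. An exact identity replaces their approximation argument.

**Theorem 2.** *Let $C,D\subseteq A$ be relatively diffuse, and let $\phi\colon A\to M$ be a $*$-homomorphism of C\*-algebras. Suppose that $*$-homomorphisms $\phi_C\colon\ell^\infty(X)\to M$ and $\phi_D\colon\ell^\infty(Y)\to M$ extend $\phi|_C$ and $\phi|_D$. Then*
$$\phi_C(\delta_x)\phi_D(\delta_y)=0\qquad(x\in X,\ y\in Y).$$
*Consequently, every AW\*-discretization of $A$ is zero.*

*Proof.* Represent $M$ faithfully on a Hilbert space, and put $p=\phi_C(\delta_x)$ and $q=\phi_D(\delta_y)$. For any unit vector $\xi$ in the range of $q$, the state $\psi(a)=\langle\phi(a)\xi,\xi\rangle$ is evaluation at $y$ on $D$. With $\eta=(1-p)\xi$, we have
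$$\psi(f)=\|p\xi\|^2f(x)+\langle\phi(f)\eta,\eta\rangle\qquad(f\in C).$$
The last term is a positive functional of $f$. So the measure representing $\psi|_C$ has mass at least $\|p\xi\|^2$ at $x$. Hence $p\xi=0$, and therefore $pq=0$.

An AW\*-discretization preserves adjoints, since every self-adjoint element lies in a commutative C\*-subalgebra. The last assertion now follows from Step 3. ∎

The examples of relatively diffuse pairs do not require paving either.

**Proposition 3.** *Let $u,v\in A$ be a Weyl pair. Any commutative C\*-subalgebras $C\ni u$ and $D\ni v$ are relatively diffuse.*

*Proof.* Let $\psi$ be a state of $A$ that is a point evaluation on $D$, and put $\beta=\psi(v)\in\mathbb T$. Then $\psi((v-\beta)^*(v-\beta))=0$, so Cauchy–Schwarz gives $\psi(v^*av)=\psi(a)$ for all $a\in A$. Since $v^*u^nv=\lambda^{-n}u^n$, we obtain $\psi(u^n)=0$ for $n\ne0$.

Let $\mu$ represent $\psi|_C$. Its image under $u\colon X\to\mathbb T$ has the Fourier coefficients of Haar measure, and so equals Haar measure. Thus $\mu$ has no point masses. ∎

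On $L^2[0,1]$, let $u$ be multiplication by $e^{2\pi it}$, and let $v$ multiply the $n$th Fourier basis vector by $\lambda^n$. Proposition 3 shows that $L^\infty[0,1]$ and the Fourier diagonal algebra are relatively diffuse. This is [HR, Example 4.2], which was proved there using Kadison–Singer.

## 4. Targets that are only rings

Corollaries 4.10 and 4.11 of [HR] extend the obstruction to rings. Their proof cites an embedding of algebraic amalgamated free products into C\*-algebraic ones. We replace this by an identity inside $A$. The method adapts standard ideas behind Cohen factorization and the closedness of the sum of a closed left ideal and a closed right ideal. Neither result is assumed.

**Lemma 4.** *Let $C\cong C(X)$ and $D\cong C(Y)$ be relatively diffuse in $A$, and fix $x\in X$ and $y\in Y$. There exist $h\in C$, $k\in D$ and $a,b\in A$ such that*
$$h(x)=k(y)=0,\qquad 1=ha+bk.$$

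*Proof.* Put
$$F=\{f\in C:0\le f\le1,\ f(x)=1\},\qquad G=\{g\in D:0\le g\le1,\ g(y)=1\}.$$
Both sets are closed under products, and hence directed downward.

We first show that $\inf_{F\times G}\|fg\|=0$. Suppose not, and represent $A$ faithfully on a Hilbert space. There are then $\varepsilon>0$ and unit vectors $\xi_{f,g}$ with $\|fg\xi_{f,g}\|\ge\varepsilon$ for all $(f,g)\in F\times G$. Let $\omega$ be a weak\* cluster point, as $(f,g)$ decreases, of the positive contractive functionals
$$a\mapsto\langle ag\xi_{f,g},\,g\xi_{f,g}\rangle.$$

For each $f_0\in F$ we eventually have $f^2\le f_0$, so $\omega(f_0)\ge\varepsilon^2$. In particular, $\omega(1)>0$. If $d\in D$ vanishes at $y$, then $\|dg\|\to0$ by Urysohn's lemma, so $\omega(d)=0$. Thus $\omega/\omega(1)$ is a state extending evaluation at $y$. By regularity and Urysohn's lemma, its measure $\mu$ on $X$ satisfies
$$\mu(\{x\})=\inf_{f\in F}\int f\,d\mu\ \ge\ \varepsilon^2.$$
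This contradicts relative diffuseness.

Now choose $f_n\in F$ and $g_n\in G$ with $\|f_ng_n\|\le4^{-n}$ for $n\geq 1$. Put $z_0=1$ and $z_n=f_nz_{n-1}g_n$. Since $C$ and $D$ are commutative, $\|z_n\|\le\|f_ng_n\|\le4^{-n}$. Define
$$h=\Big(\sum_{n\ge1}4^{-n}(1-f_n)\Big)^{1/2}\in C,$$
so that $h(x)=0$. Let $c_n=(1-f_n)/h$ where $h\ne0$, and $c_n=0$ elsewhere. Then
$$0\le c_n\le2^n(1-f_n)^{1/2}.$$
The upper bound is continuous and vanishes wherever $h$ does. Hence $c_n\in C$, $\|c_n\|\le2^n$ and $1-f_n=hc_n$. In the same way, $1-g_n=d_nk$ with $d_n,k\in D$, $k(y)=0$ and $\|d_n\|\le2^n$.

Summing the identities $z_{n-1}-z_n=(1-f_n)z_{n-1}+f_nz_{n-1}(1-g_n)$ gives
$$1=h\Big(\sum_{n\ge1}c_nz_{n-1}\Big)+\Big(\sum_{n\ge1}f_nz_{n-1}d_n\Big)k.$$
Both series converge, since their $n$th terms have norm at most $2^n4^{1-n}$. ∎

**Corollary 5.** *Let $C,D\subseteq A$ be relatively diffuse, and let $\phi\colon A\to M$ be a ring homomorphism.*

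1. *If ring homomorphisms $\phi_C,\phi_D$ extend $\phi|_C,\phi|_D$ to $\ell^\infty(X),\ell^\infty(Y)$, then $p_x=\phi_C(\delta_x)$ and $q_y=\phi_D(\delta_y)$ satisfy $p_xq_y=q_yp_x=0$.*
2. *If $M$ is a Hausdorff topological ring and $\phi|_C,\phi|_D$ extend to continuous ring homomorphisms on $\mathbb C^X,\mathbb C^Y$ with their product topologies, then $M=0$.*

*Proof.* With the notation of Lemma 4,
$$p_xq_y=p_x\phi(ha+bk)q_y=\phi_C(\delta_xh)\phi(a)q_y+p_x\phi(b)\phi_D(k\delta_y)=0.$$
The adjoint identity $1=a^*h^*+k^*b^*$ gives $q_yp_x=0$ in the same way.

In (2), part (1) applies by restriction, and continuity gives $\sum_xp_x=1=\sum_yq_y$. Hence $p_x=\sum_yp_xq_y=0$ for every $x$, and so $1=0$. ∎

By Step 1 and Proposition 3, this corollary applies to every algebra $A$ in Theorem 1.

## References

Bibliographic details are from memory. These works are cited for credit and comparison only, and no proof above depends on them.

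- **[Ha]** H. Halvorson, *Complementarity of representations in quantum mechanics*, Stud. Hist. Philos. Modern Phys. 35 (2004), 45–56.
- **[HR]** C. Heunen and M. L. Reyes, *Discretization of C\*-algebras*, arXiv version of July 2016.
- **[MSS]** A. W. Marcus, D. A. Spielman and N. Srivastava, *Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem*, Ann. of Math. 182 (2015), 327–350.
- **[T]** B. Tanbay, *Pure state extensions and compressibility of the $l_1$-algebra*, Proc. Amer. Math. Soc. 113 (1991), 707–713.
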